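\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Regularity of weak optimal transport maps]{Bi-Lipschitz regularity of weak optimal transport maps and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the optimal map in the barycentric weak optimal transport problem is locally bi-Lipschitz wherever the source density is bounded from below, provided that the target has a bounded density and both measures have compact support. This holds in every dimension and for every cost $|x-y|^p$, $1<p<\infty$. The densities need not be continuous and their supports need not be convex. We find the sharp rates at which the Jacobian can degenerate at the boundary, and we show that the map can fail to be $C^1$ for analytic densities. For Wasserstein projections in the convex order, we obtain density bounds, absolute continuity and an entropy inequality.
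\end{abstract}
\maketitle

\section{Introduction}

Weak optimal transport was introduced by Gozlan--Roberto--Samson--Tetali \cite{GRST}. It is now used in the study of concentration of measure \cite{GRST}, in the approximation of martingale transport problems \cite{ACJ}, and in contraction estimates for Brenier maps \cite{FGP}. Its basic instance is the barycentric problem, in which the mass at a point $x$ may be split and one pays only for the distance from $x$ to the barycenter of its destinations. An optimal plan from $\mu$ to $\nu$ then consists of a map $T$ followed by a martingale. The intermediate measure $\bar\mu=T_\#\mu$ is the Wasserstein projection of $\mu$ onto the set of measures dominated by $\nu$ in the convex order; see Gozlan--Juillet \cite{GJ} and Alfonsi--Corbetta--Jourdain \cite{ACJ}.

For the quadratic cost, Gozlan--Juillet \cite{GJ} proved that $T$ is the gradient of a convex function and is $1$-Lipschitz; see also Backhoff-Veraguas--Beiglb\"ock--Pammer \cite{BBP1} and Kim--Ruan \cite{KR}. The dependence of $\bar\mu$ on the data was studied by Jourdain--Margheriti--Pammer \cite{JMP} and Alfonsi--Jourdain \cite{AJ}. These results leave open the other half of the regularity problem: can $T$ collapse distinct points, how regular is its inverse, and does $\bar\mu$ have a density? On the line, the answers can be read from the explicit descriptions of $T$ in \cite{ACJ,BBP2}. As far as we know, they have not been given in any higher dimension. The difficulty is that $T$ satisfies no Jacobian equation with known data. Its image measure is only required to be dominated by $\nu$, and even a Dirac mass can meet this requirement.

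In classical optimal transport, the corresponding questions are answered by the theory of Caffarelli \cite{C1}. The Brenier map between densities bounded above and below on convex domains is a locally bi-H\"older homeomorphism. Convexity cannot be dropped \cite{C1}, and the examples of Wang \cite{W} show that such density bounds do not give Lipschitz estimates. For the costs $|x-y|^p$ with $p>1$, $p\neq2$, the condition of Ma--Trudinger--Wang \cite{MTW} fails, and by the work of Loeper \cite{L} optimal maps between smooth densities can be discontinuous.

Our aim is to settle the regularity problem for the barycentric map and to show that none of these obstructions occurs. A lower bound on the source density and an upper bound on the target density make $T$ locally bi-Lipschitz, for every $p>1$. They also give a Monge--Amp\`ere type inequality for $T$, with the sharp behavior near the boundary. The proofs are based on the geometry of the sections of the dual potential $f$. As in the unpublished $C^{1,1}$ estimate of Caffarelli and Lions for the monopolist problem, described and extended by McCann--Rankin--Zhang \cite{MRZ}, we compare $f$ with its maximum with an affine function. We also use the centered sections of Caffarelli \cite{C2}. The new ingredient is Lemma~\ref{sweep}, which shows that the preimage under $T$ of a thin section contains many translates of a comparable section.

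The paper is arranged as follows. The results are stated in Section~\ref{main_sec}. Section~\ref{dual_sec} introduces the dual potential and collects the tools we need. In Section~\ref{sec_sec} we study its sections and prove the two main estimates. Section~\ref{ac_sec} treats absolute continuity and entropy, and Section~\ref{ex_sec} contains the examples that show sharpness.

\section{Statement of the main results}\label{main_sec}

Throughout, $n\ge2$, $1<p<\infty$, $\theta(z):=|z|^p/p$, and
\begin{equation}\label{supp}
\mu,\nu\ \text{are probability measures supported in a closed ball } B\subset\R^n \text{ of radius } R.
\end{equation}
We write $\eta\preceq\nu$ if $\int\psi\,d\eta\le\int\psi\,d\nu$ for every convex $\psi:\R^n\to\R$. By Strassen's theorem \cite{St}, the barycentric problem is equivalent to
\begin{equation}\label{WOT}
\text{minimize}\quad\int\theta(x-T(x))\,d\mu(x)\quad\text{among Borel maps } T \text{ with } T_\#\mu\preceq\nu .
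\end{equation}
The minimizer is unique $\mu$-a.e.\ and has a Lipschitz representative $T:\R^n\to B$, which is constructed in Section~\ref{dual_sec}. We always use this representative; its values on $\supp\mu$ depend only on $\mu,\nu$ and $p$. The measure $\bar\mu:=T_\#\mu$ is called the \emph{backward projection}. It is the measure closest to $\mu$ in the Wasserstein distance $W_p$ among all $\eta\preceq\nu$; see \cite{ACJ}.

For the quantitative results we assume that, for some nonempty open set $\Omega$ and constants $0<\lambda\le\Lambda$,
\begin{equation}\label{dens}
\mu\ge\lambda\chi_\Omega\,dx\qquad\text{and}\qquad\nu\le\Lambda\,dx .
\end{equation}
Put $d(x):=\dist(x,\p\Omega)$, so that $d\le R$ in $\Omega$. The letters $c,C,c_1,C_0$ stand for positive constants that depend only on $n$ and $p$.

We begin with the bi-Lipschitz estimate.

\begin{theorem}\label{bilip}
Assume \eqref{supp} and \eqref{dens}. Then for all $x\in\Omega$ and $x'\in\R^n$,
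\begin{equation}\label{bilip_est}
c\,\frac\lambda\Lambda\Big(\frac{d(x)}R\Big)^{n-1}\min\{|x-x'|,d(x)\}\le|T(x)-T(x')|\le C|x-x'| .
\end{equation}
In particular, $T(\Omega)$ is open and $T:\Omega\to T(\Omega)$ is a locally bi-Lipschitz homeomorphism.
\end{theorem}

If $T$ transported $\mu$ onto $\nu$ itself, its Jacobian would be at least $\lambda/\Lambda$. The next result says that the martingale step costs only a geometric factor.

\begin{theorem}\label{jac}
Assume \eqref{supp} and \eqref{dens}. Then for almost every $x\in\Omega$, and for every open ball $B_\rho(x_0)\subset\Omega$ containing $x$,
\begin{equation}\label{jac_est}
\det DT(x)\ge c\,\frac\lambda\Lambda\Big(\frac{\rho^2-|x-x_0|^2}{R^2}\Big)^{\frac{n-1}2}.
\end{equation}
\end{theorem}

Thus the Jacobian decays at most like $d^{\,n-1}$ in an arbitrary open set, and at most like $d^{\,(n-1)/2}$ in a $C^2$ domain. The two theorems have the following consequences.

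\begin{corollary}\label{cor}
Assume \eqref{supp} and \eqref{dens}.
\begin{itemize}
\item[(i)] If also $\mu\le\lambda'\,dx$ in $\Omega$, then $\bar\mu$ has a density $\bar m$ in $T(\Omega)$, and
\[
c\lambda\le\bar m(T(x))\le C\,\frac{\lambda'}{\lambda}\,\Lambda\Big(\frac R{d(x)}\Big)^{n-1}\quad\text{for a.e. }x\in\Omega .
\]
\item[(ii)] If $p=2$ and $\Omega$ is uniformly convex with $C^2$ boundary, then there is $\gamma>0$, depending only on $\Omega,R$ and $n$, such that
\[
|T(x)-T(x')|\ge\gamma\,\frac\lambda\Lambda\,|x-x'|^{n}\quad\text{for all }x,x'\in\overline\Omega .
\]
\end{itemize}
\end{corollary}

Without any density bounds, a qualitative form of Theorem~\ref{bilip} survives.

\begin{theorem}\label{ac}
Assume \eqref{supp} and that $\nu$ is absolutely continuous. Then there are countably many Borel sets, whose union has full $\mu$-measure, on each of which $T$ is bi-Lipschitz. In particular, $\bar\mu$ is absolutely continuous if and only if $\mu$ is.
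\end{theorem}

Now let $p=2$ and let $\nu$ be absolutely continuous. By \cite{ACJ}, there is a unique minimizer $\bar\nu$ of $W_2(\eta,\nu)$ among all $\eta\succeq\mu$, and
\begin{equation}\label{forward}
W_2(\bar\nu,\nu)=W_2(\mu,\bar\mu).
\end{equation}
It is called the \emph{forward projection}. For a measure with density $m$, let $\calH:=-\int m\log m\,dx$ be its entropy. The absolute continuity of $\bar\mu$ can be quantified by a dimension-free inequality.

\begin{theorem}\label{entropy}
Assume \eqref{supp}, $p=2$, and that $\mu$ and $\nu$ have densities of finite entropy. Then so do $\bar\mu$ and $\bar\nu$, and
\[
\calH(\bar\mu)+\calH(\bar\nu)\ge\calH(\mu)+\calH(\nu).
\]
\end{theorem}

Our last result marks the limits of the theory. We write $x=(\tilde x,x_n)\in\R^{n-1}\times\R$.

\begin{proposition}\label{examples}
\begin{itemize}
\item[(i)] Let $\Omega=\{|\tilde x|<r(x_n)\}$ be either the unit ball, $r(t)=\sqrt{1-t^2}$ on $(-1,1)$, or the cone given by $r(t)=t$ on $(0,1)$. Let $\mu=\lambda\chi_\Omega\,dx$ with $\lambda=1/|\Omega|$, and let $\Lambda\ge\lambda$. There is a cylinder $Y\subset B_3(0)$ such that $\nu=\Lambda\chi_Y\,dx$ is a probability measure and
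\[
\det DT(x)=|\p_nT(x)|=\frac\lambda\Lambda\,r(x_n)^{n-1}\quad\text{in }\Omega .
\]
\item[(ii)] There are measures $\mu,\nu$ with positive analytic densities on closed boxes for which $T$ is not $C^1$ in the interior of $\supp\mu$.
\item[(iii)] Let $n=p=2$. There are measures $\mu,\nu$ supported on convex polygons, with densities bounded there between positive constants, such that the Brenier map from $\nu$ to $\bar\nu$ jumps across a segment in the interior of $\supp\nu$.
\end{itemize}
\end{proposition}

By (i), the powers of $\lambda/\Lambda$ and of the distance in \eqref{bilip_est} and \eqref{jac_est} are optimal. By (ii), Lipschitz regularity cannot be improved to $C^1$. By (iii), the forward projection has no comparable regularity. We do not claim that the exponent in Corollary~\ref{cor}(ii) is optimal.

\section{The dual potential and centered sections}\label{dual_sec}

This section collects the tools used later. Apart from the notation, the material is known. Only \eqref{supp} is assumed.

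\subsection{Duality}
Let $q:=p/(p-1)$ and $V(\xi):=|\xi|^{q-2}\xi$, with $V(0)=0$. Then $V$ is the inverse of $\nabla\theta$. For a continuous convex function $f:B\to\R$, set
\[
Qf(x):=\min_{y\in B}\{\theta(x-y)+f(y)\},\qquad x\in\R^n .
\]
Since $\theta$ is strictly convex, the minimum is attained at a single point $T_f(x)$. Let $\p f(y)$ be the set of $\xi$ such that $f(z)\ge f(y)+\xi\cdot(z-y)$ for all $z\in B$. The first order condition for the minimum reads
\begin{equation}\label{prox}
y=T_f(x)\iff\nabla\theta(x-y)\in\p f(y)\iff x\in y+V(\p f(y)).
\end{equation}
The following form of the duality in \cite{GRST,GJ} has a short proof, which we include.

\begin{lemma}\label{dual}
There is a Lipschitz convex function $f:B\to\R$ such that
\begin{equation}\label{KKT}
(T_f)_\#\mu\preceq\nu\qquad\text{and}\qquad\int f\circ T_f\,d\mu=\int f\,d\nu .
\end{equation}
For any such $f$, the map $T_f$ is the $\mu$-a.e.\ unique minimizer in \eqref{WOT}.
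\end{lemma}

\begin{proof}
Consider $\mathcal D(f):=\int Qf\,d\mu-\int f\,d\nu$ on continuous convex functions. It is unchanged by adding constants and is continuous for the uniform norm. Given $f$, let
\[
\hat f(z):=\sup_{x\in\supp\mu}\big\{f(T_f(x))+\nabla\theta(x-T_f(x))\cdot(z-T_f(x))\big\}.
\]
This function is convex and $(2R)^{p-1}$-Lipschitz. We have $\hat f\le f$ by \eqref{prox}, and $Q\hat f\ge Qf$ on $\supp\mu$ by the convexity of $\theta$. Hence $\mathcal D(\hat f)\ge\mathcal D(f)$, and by the Arzel\`a--Ascoli theorem $\mathcal D$ has a Lipschitz maximizer $f$.

Let $g$ be either a convex function on $\R^n$ or $-f$, so that $f+tg$ is convex for $0<t<1$. By the definition of $Q$,
\[
g(T_{f+tg}(x))\le\frac{Q(f+tg)(x)-Qf(x)}t\le g(T_f(x)).
\]
Uniqueness of the minimum point gives $T_{f+tg}(x)\to T_f(x)$ as $t\to0$. Dominated convergence and maximality therefore yield $\int g\circ T_f\,d\mu\le\int g\,d\nu$. A Lipschitz convex function on $B$ extends to a convex function on $\R^n$, so $g=f$ is also allowed, and \eqref{KKT} follows.

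Conversely, suppose that \eqref{KKT} holds and that $T'_\#\mu\preceq\nu$. Testing with $\dist(\cdot,B)$ shows that $T'\in B$ $\mu$-a.e. Thus
\[
\int\theta(x-T'(x))\,d\mu\ge\int(Qf-f\circ T')\,d\mu\ge\mathcal D(f)=\int\theta(x-T_f(x))\,d\mu,
\]
and equality in the first step forces $T'=T_f$ $\mu$-a.e.
\end{proof}

From now on $f$ is any function as in Lemma~\ref{dual}, and $T:=T_f$.

\subsection{Properties of the cost}
For $\xi\in\R^n$ and $s>0$, put
\[
\omega_\xi(s):=(|\xi|+s)^{q-2}s .
\]
This function of $s$ increases continuously from $0$ to $\infty$, and $\omega_\xi(2s)\le C\omega_\xi(s)$. For $\xi\ne0$, the matrix $DV(\xi)$ is symmetric, with eigenvalues $|\xi|^{q-2}$ and $(q-1)|\xi|^{q-2}$. Since $q-2>-1$, the mean of $|\cdot|^{q-2}$ over a segment $[\xi,\xi+se]$, $|e|=1$, is comparable to $(|\xi|+s)^{q-2}$. Integrating $DV$ along this segment, we get
\begin{equation}\label{Vest}
c\,\omega_\xi(s)\le e\cdot\big(V(\xi+se)-V(\xi)\big)\le|V(\xi+se)-V(\xi)|\le C\,\omega_\xi(s).
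\end{equation}

\begin{lemma}\label{lip}
We have $|T(x)-T(x')|\le C|x-x'|$ for all $x,x'\in\R^n$.
\end{lemma}

\begin{proof}
By \eqref{prox}, write $x=y+V(\xi)$ and $x'=y'+V(\xi')$, where $y=T(x)$, $y'=T(x')$, $\xi\in\p f(y)$ and $\xi'\in\p f(y')$. Since $(\xi-\xi')\cdot(y-y')\ge0$, \eqref{Vest} gives
\[
c\,|\xi-\xi'|\,|V(\xi)-V(\xi')|\le(\xi-\xi')\cdot(V(\xi)-V(\xi'))\le(\xi-\xi')\cdot(x-x').
\]
Hence $|V(\xi)-V(\xi')|\le C|x-x'|$, and the same bound follows for $|y-y'|$.
\end{proof}

\subsection{Centered sections}
The \emph{section} of $f$ cut by an affine function $\ell$ is the convex set
\[
S=\{z\in B:\ f(z)<\ell(z)\}.
\]
It is relatively open in $B$, so it has positive volume unless it is empty. As in \cite{C2}, the slope of $\ell$ can be chosen so that $S$ is balanced around a given point.

\begin{lemma}\label{centered}
Let $y$ be an interior point of $B$ and let $h>0$. There are an affine function $\ell$ with $\ell(y)=f(y)+h$ and a closed ellipsoid $E$ centered at $0$ such that the section cut by $\ell$ satisfies
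\[
y+E\subset\overline S\subset y+n^{3/2}E,\qquad\text{and}\qquad\ell-f\le(n+1)h\ \text{ in }B .
\]
\end{lemma}

\begin{proof}
Let $\ell_\zeta(z):=f(y)+h+\zeta\cdot(z-y)$. The function $\zeta\mapsto\int_B(\ell_\zeta-f)_+\,dz$ is coercive because $y$ is an interior point. It is differentiable because the concave function $\ell_\zeta-f$ is positive at $y$, and so vanishes only on a null set. At a minimum point, $\int_S(z-y)\,dz=0$, that is, $y$ is the centroid of $S$.

By Minkowski's classical inequality for the centroid, $z^*:=y-\frac1n(z-y)\in\overline S$ for every $z\in\overline S$. Concavity on the segment $[z^*,z]$ gives $(\ell-f)(z)\le(n+1)h$. Moreover, the symmetric convex body $(\overline S-y)\cap(y-\overline S)$ contains $\frac1n(\overline S-y)$. By John's theorem it lies between $E$ and $\sqrt n\,E$ for some ellipsoid $E$ centered at $0$.
\end{proof}

We shall also use Aleksandrov's theorem in the form given in \cite[Theorem 14.25]{V}. At almost every $y\in B$, the function $f$ has a second order Taylor expansion with a matrix $D^2f(y)\ge0$, and $\p f$ is differentiable at $y$ with derivative $D^2f(y)$. We call such $y$ an \emph{Aleksandrov point}.

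\section{Sections of the dual potential and the main estimates}\label{sec_sec}

In this section we prove Theorems~\ref{bilip} and \ref{jac} and Corollary~\ref{cor}. We assume \eqref{supp} and \eqref{dens}.

\subsection{Preimages of sections}
Both theorems come from the next lemma. The set $N_h$ in it is a multiple of the polar body of $S-S$, so it is long in the directions in which $S$ is thin.

\begin{lemma}\label{sweep}
Let $\ell$ be an affine function with gradient $\zeta$ that cuts a nonempty section $S$. For $h>0$, define
\begin{align*}
A_h&:=\{z\in B:\ \ell(z)-f(z)\ge h\},\\
N_h&:=\{\eta\in\R^n:\ |\eta\cdot(v-v')|\le h/2\ \text{ for all }v,v'\in S\}.
\end{align*}
Then
\[
\mu\big(A_h+V(\zeta+N_h)\big)\le\frac{2\max_B(\ell-f)}h\,\Lambda\,|S| .
\]
\end{lemma}

\begin{proof}
We first prove the following.

{\bf Claim:} If $x=z+V(\zeta+\eta)$ with $z\in A_h$ and $\eta\in N_h$, then $T(x)\in A_{h/2}$.

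Let $y:=T(x)$. We have $\nabla\theta(x-z)=\zeta+\eta$. The minimality of $y$ and the convexity of $\theta$ give
\[
f(y)-f(z)\le\theta(x-z)-\theta(x-y)\le(\zeta+\eta)\cdot(y-z).
\]
In other words, the concave function $\psi(v):=(\ell-f)(v)+\eta\cdot(v-z)$ satisfies $\psi(y)\ge\psi(z)\ge h$. Hence $\psi\ge h$ on the segment $[z,y]$. At any point $v$ of this segment that lies in $S$, we have $|\eta\cdot(v-z)|\le h/2$, and so $(\ell-f)(v)\ge h/2$. Thus the continuous function $\ell-f$ takes no value in $(0,h/2)$ on $[z,y]$. As it is at least $h$ at $z$, it is at least $h/2$ at $y$. This proves the claim.

Next, test $\bar\mu\preceq\nu$ with the convex function $\max\{f,\ell\}=f+(\ell-f)_+$, and subtract the identity $\int f\,d\bar\mu=\int f\,d\nu$ from \eqref{KKT}. We obtain
\[
\frac h2\,\bar\mu(A_{h/2})\le\int(\ell-f)_+\,d\bar\mu\le\int(\ell-f)_+\,d\nu\le\max_B(\ell-f)\,\Lambda|S| .
\]
Since $\bar\mu(A_{h/2})=\mu(T^{-1}(A_{h/2}))$, the lemma follows from the claim.
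\end{proof}

\subsection{The bi-Lipschitz estimate}
If $T$ brings two points much closer together, then $f$ almost has a corner. Cutting off this corner produces a thin section, to which we apply Lemma~\ref{sweep}.

\begin{proof}[Proof of Theorem~\ref{bilip}]
The upper bound is Lemma~\ref{lip}. For the lower bound, let $d:=d(x)$, and write $x=y+V(\xi)$ and $x'=y'+V(\xi')$ as in the proof of that lemma. If $\xi=\xi'$, then $y-y'=x-x'$ and there is nothing to prove. Suppose that $\xi\ne\xi'$, let $e:=(\xi'-\xi)/|\xi'-\xi|$, and fix any $\delta>|y-y'|$.

{\bf Step 1: a thin section.} Let $\ell_0$ and $\ell_1$ be the supporting affine functions of $f$ at $y$ and $y'$ with slopes $\xi$ and $\xi'$. The affine function $a:=(\ell_1-\ell_0)/|\xi'-\xi|$ has gradient $e$ and satisfies $a(y)\le0\le a(y')$. Hence $a(y)\ge-\delta$. For a number $0<s\le|\xi'-\xi|/2$ to be chosen below, let $S$ be the section cut by
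\[
\ell:=\ell_0+sa+2s\delta,\qquad\nabla\ell=\xi+se .
\]
Since $f\ge\max\{\ell_0,\ell_1\}\ge\ell_0+2sa_+$, we have
\begin{equation}\label{thin}
\ell-f\le s(2\delta-|a|)\ \text{ in }B,\qquad(\ell-f)(y)=sa(y)+2s\delta\ge s\delta .
\end{equation}
Therefore $y\in S$, and $S$ lies in a slab of width $4\delta$ normal to $e$.

Put $h:=s\delta/2$, $\kappa:=d/(4R)\le1/4$, and
\[
A:=y+\kappa(S-y),\qquad\Gamma:=\{V(\xi+(s+t)e):\ |t|\le s/16\}.
\]
By concavity and \eqref{thin}, $\ell-f\ge(1-\kappa)s\delta\ge h$ in $A$, so $A\subset A_h$. Also $te\in N_h$ for $|t|\le s/16$, and $\max_B(\ell-f)\le4h$. Lemma~\ref{sweep} gives
\begin{equation}\label{upper}
\mu(A+\Gamma)\le8\Lambda|S| .
\end{equation}

{\bf Step 2: the choice of $s$.} The set $A$ lies within distance $d/2$ of $y$. By \eqref{Vest}, $\Gamma$ lies within distance $C_0\,\omega_\xi(s)$ of $V(\xi)$. Let $s$ be the largest number in $(0,|\xi'-\xi|/2]$ with $C_0\,\omega_\xi(s)\le d/4$. Then
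\[
A+\Gamma\subset B_d(x)\subset\Omega .
\]
Either $C_0\,\omega_\xi(s)=d/4$ or $\xi'=\xi+2se$. In both cases, by \eqref{Vest},
\begin{equation}\label{slarge}
\omega_\xi(s)\ge c\min\{d,|V(\xi)-V(\xi')|\}.
\end{equation}

{\bf Step 3: counting translates.} The numbers $e\cdot v$, $v\in\Gamma$, fill a closed interval of some length $L$. Since $|\xi+\frac{15}{16}se|+\frac s8$ is comparable to $|\xi|+s$, \eqref{Vest} gives $L\ge c\,\omega_\xi(s)$. We can choose at least $L/(4\kappa\delta)$ points of $\Gamma$ whose $e$-coordinates are spaced $4\kappa\delta$ apart. As $A$ lies in a slab of width $4\kappa\delta$ normal to $e$, the translates of $A$ by these points overlap only in null sets. Consequently,
\[
\mu(A+\Gamma)\ge\lambda\,\frac{L}{4\kappa\delta}\,|A|\ge c\,\lambda\,\kappa^{n-1}\,\frac{\omega_\xi(s)}\delta\,|S| .
\]
We compare this with \eqref{upper}, divide by $|S|>0$, and use \eqref{slarge}. The result is
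\[
\min\{d,|V(\xi)-V(\xi')|\}\le C\,\frac\Lambda\lambda\Big(\frac Rd\Big)^{n-1}\delta .
\]
Since $|x-x'|\le\delta+|V(\xi)-V(\xi')|$, $\Lambda\ge\lambda$ and $R\ge d$, the same bound holds for $\min\{d,|x-x'|\}$. Letting $\delta\downarrow|y-y'|$ proves \eqref{bilip_est}. The last assertion follows from \eqref{bilip_est} and invariance of domain.
\end{proof}

The point $x'$ in \eqref{bilip_est} is arbitrary, so
\begin{equation}\label{fiber}
T^{-1}(\{T(x)\})=\{x\}\quad\text{for every }x\in\Omega .
\end{equation}
By \eqref{prox}, it follows that $f$ is differentiable in the open set $T(\Omega)$ and that
\begin{equation}\label{inverse}
T^{-1}(y)=y+V(\nabla f(y))\quad\text{for }y\in T(\Omega).
\end{equation}

\subsection{The Jacobian estimate}
We now apply Lemma~\ref{sweep} to centered sections, using all directions at once. Their symmetry guarantees that half of the resulting set points into $\Omega$, which is the source of the better rate near a smooth boundary.

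\begin{proof}[Proof of Theorem~\ref{jac}]
By Theorem~\ref{bilip}, null sets of $\Omega$ and of $T(\Omega)$ correspond under $T$. On the set where $\nabla f\circ T=0$, the map $T$ is the identity. Hence $DT=I$ a.e.\ on that set, and \eqref{jac_est} holds there. It remains to consider a point $x\in\Omega$ such that $y:=T(x)$ is an Aleksandrov point and $\xi:=\nabla f(y)\ne0$. Let
\[
H:=D^2f(y),\qquad P:=DV(\xi),\qquad\sigma:=|\xi|^{q-2},
\]
so that $c\sigma I\le P\le C\sigma I$. By \eqref{inverse}, $T^{-1}$ has derivative $I+PH$ at $y$, and
\begin{equation}\label{detinv}
1\le\det(I+PH)=\det(I+H^{1/2}PH^{1/2})\le C\det(I+\sigma H).
\end{equation}
In particular $DT(x)=(I+PH)^{-1}$. Fix a ball as in the statement, and put
\[
r:=(\rho^2-|x-x_0|^2)^{1/2},\qquad\kappa:=\frac r{2R}\le\frac12 .
\]
We must show that $\det(I+\sigma H)\le C\frac\Lambda\lambda\kappa^{1-n}$.

For small $h>0$, let $\ell$, $S$ and $E$ be given by Lemma~\ref{centered}, and let $\zeta:=\nabla\ell$. Write $E=M\overline{B_1(0)}$, where $M$ is symmetric with eigenvalues $a_1,\dots,a_n>0$. The polar ellipsoid is $E^\circ=M^{-1}\overline{B_1(0)}$. Set
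\[
b_i:=\sigma h/a_i^2 .
\]
Below, the symbols $O$ and $o$ refer to $h\to0$ and may depend on $f$ and $y$.

{\bf Step 1: the size of $E$.} For small $v$ we have
\[
(\ell-f)(y+v)=h+(\zeta-\xi)\cdot v-O(|v|^2).
\]
Hence $S-y$ contains a half-ball centered at $0$ of radius $\beta\sqrt h$, with $\beta>0$ independent of $h$. Since $E$ is symmetric and $S-y\subset n^{3/2}E$,
\begin{equation}\label{axes}
\min_ia_i\ge n^{-3/2}\beta\sqrt h .
\end{equation}
For $v\in E$ we have $f(y)+\xi\cdot v\le f(y+v)\le\ell(y+v)$, that is, $(\xi-\zeta)\cdot v\le h$. Thus $|\zeta-\xi|=O(\sqrt h)$.

{\bf Step 2: $E$ controls the Hessian.} Suppose that $(hM^{-2}+\sigma^{-1}I)v\cdot v=h$. Then $\pm v\in E$ and $|v|^2\le\sigma h$. Since $f\le\ell$ in $y+E$,
\[
Hv\cdot v=f(y+v)+f(y-v)-2f(y)+o(h)\le2h+o(h).
\]
For small $h$ we therefore have $H\le3(hM^{-2}+\sigma^{-1}I)$, and so
\begin{equation}\label{Hb}
\det(I+\sigma H)\le4^n\prod_{i=1}^n(1+b_i).
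\end{equation}

{\bf Step 3: the use of Lemma~\ref{sweep}.} By concavity, $y+\kappa E\subset A_{h/2}$. Since $S-S\subset2n^{3/2}E$, we have $c_1hE^\circ\subset N_{h/2}$ with $c_1:=n^{-3/2}/8$. By \eqref{axes}, every $\eta\in c_1hE^\circ$ has length $O(\sqrt h)$. As $V$ is $C^1$ near $\xi$ and $\zeta\to\xi$,
\[
V(\zeta)+P\eta-V(\zeta+\eta)=o(\sqrt h)
\]
uniformly in such $\eta$. By \eqref{axes} again, this vector lies in $\frac\kappa2E$ when $h$ is small. Hence, with
\[
x_h:=y+V(\zeta),\qquad W:=\tfrac\kappa2E+c_1hPE^\circ,
\]
we have $x_h+W\subset A_{h/2}+V(\zeta+N_{h/2})$. Lemmas~\ref{sweep} and \ref{centered} give
\begin{equation}\label{Wupper}
\mu(x_h+W)\le4(n+1)\Lambda|S|\le C\Lambda|E| .
\end{equation}

The set $W$ is symmetric. Since $y+E\subset B$, the points of $E$ have length at most $R$, so $W\subset B_{r/2}(0)$ for small $h$. If $|v|\le r/2$ and $v\cdot(x-x_0)\le0$, then
\[
|x+v-x_0|^2\le|x-x_0|^2+r^2/4<\rho^2 .
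\]
Since $x_h\to x$, at least half of the volume of $x_h+W$ lies in $B_\rho(x_0)\subset\Omega$ for small $h$. Thus $\mu(x_h+W)\ge\lambda|W|/2$. Moreover, $W$ contains the image of the unit ball under $\frac\kappa2M+c_1hPM^{-1}$, so
\[
|W|\ge|E|\det\Big(\frac\kappa2I+c_1hM^{-1}PM^{-1}\Big)\ge c\,|E|\prod_{i=1}^n(\kappa+b_i).
\]
Together with \eqref{Wupper}, this yields
\begin{equation}\label{prodb}
\prod_{i=1}^n(\kappa+b_i)\le C\,\frac\Lambda\lambda .
\end{equation}

{\bf Step 4: conclusion.} If all $b_i\le1$, then $\prod_i(1+b_i)\le2^n$. Otherwise, say $b_1>1$. Then $1+b_1\le2(\kappa+b_1)$, while $1+b_i\le(\kappa+b_i)/\kappa$ for $i\ge2$. In either case, \eqref{prodb} and $\Lambda\ge\lambda$ give
\[
\prod_{i=1}^n(1+b_i)\le C\,\frac\Lambda\lambda\,\kappa^{1-n}.
\]
In view of \eqref{Hb} and \eqref{detinv}, this proves \eqref{jac_est}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
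(i) By \eqref{fiber}, the restriction of $\bar\mu$ to $T(\Omega)$ is the image of the restriction of $\mu$ to $\Omega$. If $m$ is the density of the latter, the area formula gives $\bar m(T(x))\det DT(x)=m(x)$ a.e. It remains to apply Lemma~\ref{lip}, and Theorem~\ref{jac} with $x_0=x$ and $\rho=d(x)$.

(ii) Let $\gamma$ denote positive constants depending only on $\Omega,R$ and $n$. Since $\p\Omega\in C^2$, every $x\in\Omega$ lies in a ball $B_\rho(x_0)\subset\Omega$ with $\rho^2-|x-x_0|^2\ge\gamma\,d(x)$. For $p=2$, the map $T$ is the gradient of the convex function $|x|^2/2-Qf(x)$. So $DT$ is symmetric and $0\le DT\le CI$, and Theorem~\ref{jac} gives
\[
DT\ge\gamma\,\frac\lambda\Lambda\,d^{\frac{n-1}2}I\quad\text{a.e. in }\Omega .
\]
By uniform convexity, $d\ge\gamma|x-x'|^2$ on the middle half of any segment $[x,x']\subset\Omega$. Integrating along the segment, we obtain
\[
(T(x)-T(x'))\cdot(x-x')\ge\gamma\,\frac\lambda\Lambda\,|x-x'|^{n+1}
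\]
for almost every pair $x,x'\in\Omega$. By continuity this holds for all pairs in $\overline\Omega$.
\end{proof}

\section{Absolute continuity and an entropy inequality}\label{ac_sec}

Here we prove Theorems~\ref{ac} and \ref{entropy}. We assume \eqref{supp} and that $\nu$ is absolutely continuous. The idea is to carry second order information on $f$ from $\nu$ back to $\bar\mu$ along the martingale.

Since $\bar\mu\preceq\nu$, Strassen's theorem \cite{St} provides a measurable family of probability measures $\pi_y$ on $B$ with $\int\pi_y\,d\bar\mu(y)=\nu$, such that $\pi_y$ has barycenter $y$ for $\bar\mu$-a.e.\ $y$. By Jensen's inequality and \eqref{KKT},
\begin{equation}\label{flat}
f(y)=\int f\,d\pi_y\quad\text{for }\bar\mu\text{-a.e. }y .
\end{equation}
Write $\Delta_vf(y):=f(y+v)+f(y-v)-2f(y)$. Let $y$ be as above, and let $w$ be a Borel vector field with $z\pm w(z)\in B$ for $\pi_y$-a.e.\ $z$. Its mean $v:=\int w\,d\pi_y$ satisfies $y\pm v\in B$. Jensen's inequality and \eqref{flat} give
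\begin{equation}\label{second}
\Delta_vf(y)\le\int\Delta_{w(z)}f(z)\,d\pi_y(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ac}]
For $k=1,2,\dots$, let $G_k$ be the closed set of points $y$ such that
\[
y\pm v\in B\quad\text{and}\quad\Delta_vf(y)\le k|v|^2\qquad\text{whenever }|v|\le1/k .
\]
These sets increase with $k$, and by Aleksandrov's theorem their union $G$ has full Lebesgue measure in $B$. Hence $\nu(G)=1$. So for $\bar\mu$-a.e.\ $y$ there is $k$ with $\alpha:=\pi_y(G_k)\ge1/2$. For $|v|\le1/(2k)$, take $w=\alpha^{-1}\chi_{G_k}v$ in \eqref{second}. We get $y\pm v\in B$ and $\Delta_vf(y)\le2k|v|^2$, that is, $y\in G_{2k}$. Therefore
\[
\bar\mu(G)=1 .
\]

At a point $y\in G_k$, the function $f$ is differentiable and
\[
0\le f(y+v)-f(y)-\nabla f(y)\cdot v\le k|v|^2\quad\text{for }|v|\le1/k .
\]
By convexity, $|\nabla f(y')-\nabla f(y)|\le4k|y'-y|$ for $y'\in G_k$ with $|y'-y|\le1/(2k)$. As $\nabla f$ is bounded, it is Lipschitz on $G_k$. By \eqref{prox}, the only preimage of $y\in G$ under $T$ is
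\[
\Psi(y):=y+V(\nabla f(y)).
\]
The map $\Psi$ is Lipschitz on $G_k':=\{y\in G_k:\ \nabla f(y)=0\text{ or }|\nabla f(y)|\ge1/k\}$, and $\bigcup_kG_k'=G$. Together with Lemma~\ref{lip}, this shows that $T$ is bi-Lipschitz on each of the sets $T^{-1}(G_k')$, whose union has full $\mu$-measure. The last assertion follows because Lipschitz maps send null sets to null sets.
\end{proof}

For the rest of this section let $p=2$, so that $\Psi(y)=y+\nabla f(y)$. We record the known identity (compare \cite{KR,AJ})
\begin{equation}\label{nubar}
\bar\nu=\Psi_\#\nu .
\end{equation}
To see it, note that by \eqref{flat}, $f$ agrees $\pi_y$-a.e.\ with its tangent plane at $y$. Hence $\nabla f=\nabla f(y)$ holds $\pi_y$-a.e., and $\Psi_\#\pi_y$ has barycenter $\Psi(y)$. It follows that $\mu=\Psi_\#\bar\mu\preceq\Psi_\#\nu$. Also
\[
W_2^2(\Psi_\#\nu,\nu)\le\int|\nabla f|^2\,d\nu=\int|\nabla f|^2\,d\bar\mu=W_2^2(\mu,\bar\mu),
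\]
and \eqref{nubar} follows from \eqref{forward}. Being the gradient of a convex function, $\Psi$ is the Brenier map from $\nu$ to $\bar\nu$.

\begin{proof}[Proof of Theorem~\ref{entropy}]
Let $J:=\det(I+D^2f)\ge1$. By Theorem~\ref{ac}, $\bar\mu$ is absolutely continuous. So for $\bar\mu$-a.e.\ $y$, both $y$ and $\pi_y$-a.e.\ $z$ are Aleksandrov points. Fix such a point $y$, at which \eqref{second} also holds. We claim that
\begin{equation}\label{logJ}
\log J(y)\le\int\log J\,d\pi_y .
\end{equation}
We first bound $D^2f(y)$ by a harmonic mean, as is done for convex envelopes by Alvarez--Lasry--Lions \cite{ALL}. For $\e>0$, let
\[
K(z):=(D^2f(z)+\e I)^{-1},\qquad K_k:=\int_{G_k}K\,d\pi_y .
\]
The matrix $K_k$ is positive definite for large $k$. Given $v\in\R^n$ and small $t$, the field $w=t\chi_{G_k}KK_k^{-1}v$ has mean $tv$ and is admissible in \eqref{second}. We divide \eqref{second} by $t^2$ and let $t\to0$. The definition of $G_k$ justifies dominated convergence. Since $K\,D^2f\,K\le K$, we obtain $D^2f(y)v\cdot v\le K_k^{-1}v\cdot v$. Letting $k\to\infty$,
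\[
D^2f(y)\le\Big(\int K\,d\pi_y\Big)^{-1}.
\]
The function
\[
K\mapsto\log\det(I+K^{-1})=-\log\det\big(I-(I+K)^{-1}\big)
\]
is convex on positive definite matrices, because matrix inversion is convex and $\log\det$ is concave and increasing. By Jensen's inequality,
\[
\log J(y)\le\int\log\det\big((1+\e)I+D^2f\big)\,d\pi_y\le\int\log J\,d\pi_y+n\log(1+\e).
\]
Letting $\e\to0$ proves \eqref{logJ}. Integrating it against $\bar\mu$ gives
\begin{equation}\label{intJ}
0\le\int\log J\,d\bar\mu\le\int\log J\,d\nu .
\end{equation}

The map $\Psi$ is injective on $G$ and Lipschitz on each $G_k$, with Jacobian $J$. Denote the density of each measure by the same letter as the measure. The area formula gives
\[
\bar\mu=(\mu\circ\Psi)\,J,\qquad\nu=(\bar\nu\circ\Psi)\,J\qquad\text{a.e. in }B .
\]
Since $\bar\nu$ has compact support, $\calH(\bar\nu)<+\infty$. The second identity shows that $\int\log J\,d\nu=\calH(\bar\nu)-\calH(\nu)$ is finite. By \eqref{intJ} and the first identity, $\calH(\bar\mu)=\calH(\mu)-\int\log J\,d\bar\mu$ is finite as well. Now \eqref{intJ} is the asserted inequality.
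\end{proof}

\section{Sharpness of the estimates}\label{ex_sec}

We finish with the examples. In each of them, we exhibit a potential satisfying \eqref{KKT}, and Lemma~\ref{dual} then identifies the optimal map. We use twice the following consequence of Jensen's inequality: contracting a measure by a homothety centered at its barycenter decreases it in the convex order.

\begin{proof}[Proof of Proposition~\ref{examples}]
In (i) and (ii), the map has the form $T(x)=(\tilde x,g(x_n))$ on $\overline\Omega$. The function $g$ is continuous and strictly increasing on the range of $x_n$, and $t-g(t)$ is nondecreasing. For such $g$, define a convex $C^1$ function $\phi$ by
\[
\phi'(g(t))=|t-g(t)|^{p-2}(t-g(t)),
\]
extended affinely beyond the range of $g$, and let $f(y):=\phi(y_n)$. By \eqref{prox}, $T=T_f$ on $\overline\Omega$. So only \eqref{KKT} has to be checked.

(i) Let $g'=\frac\lambda\Lambda r^{n-1}\le1$, with $g=0$ at the left endpoint, and let $[0,\tau]$ be the range of $g$. Then $\tau\le2$. Take $Y:=\{|\tilde y|<1,\ 0<y_n<\tau\}$. By the formula for $g'$, the measures $T_\#\mu$ and $\nu=\Lambda\chi_Y\,dx$ have the same marginal in the variable $y_n$. So $\nu$ is a probability measure, and the two integrals in \eqref{KKT} agree. Given $y_n=g(t)$, the conditional law of $\tilde y$ is uniform on the centered ball of radius $r(t)\le1$ for $T_\#\mu$, and of radius $1$ for $\nu$. Hence $T_\#\mu\preceq\nu$.

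(ii) Let $\mu$ be uniform on $\Omega=(-2,2)^n$. Let $\nu$ be its image under $x\mapsto(\tilde x,F(x_n))$, where
\[
F(t):=t-\frac{t^3-t}{20}.
\]
Since $F'\ge9/20$ on $[-2,2]$, $\nu$ has a positive analytic density on a closed box. Put $g(t):=t$ for $|t|\le1$ and $g(t):=F(t)$ for $1\le|t|\le2$. Then $g$ has the properties listed above. For $|t|\le1$ we have $|t|\le|F(t)|\le1$, and $F$ is odd. So for every convex $\psi$,
\[
\psi(\tilde x,t)+\psi(\tilde x,-t)\le\psi(\tilde x,F(t))+\psi(\tilde x,F(-t)).
\]
Equality holds for $\psi=f$, because $\phi$ is constant on $[-1,1]$. This gives \eqref{KKT}. The derivative $g'$ jumps from $1$ to $9/10$ at $t=1$.

(iii) Let $u(y):=|y_1|+y_2$, and let $\nu$ be uniform on the triangle $Y:=\{u<2,\ y_2>-1\}$. Put $f:=\frac1{16}(u-1)_+^2$. Then
\[
\Psi(y)=y+\nabla f(y)=y+\tfrac18(u(y)-1)_+\,(\sgn y_1,1)
\]
jumps across the segment $\{0\}\times(1,2)\subset Y$. Consider the trapezoid
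\[
\Omega:=\{x:\ u(x)<9/4,\ -1/2<x_2<3/4\}.
\]
The map $\Psi$ is a piecewise affine bijection from $Y_0:=Y\cap\Psi^{-1}(\Omega)$ onto $\Omega$, with inverse
\[
x\mapsto x-\tfrac1{10}(u(x)-1)_+\,(\sgn x_1,1).
\]

Up to a null set, $Y$ is partitioned into convex cells: the triangle $Y\cap\{u\le1\}$ and the segments $Y\cap\{u=t,\ \pm y_1>0\}$, $1<t<2$. On each cell $Z$, the function $f$ is constant, $\Psi$ is a translation, and the conditional measure $\nu_Z$ of $\nu$ is uniform. The second coordinate of $\Psi$ at the barycenter of $Z$ is $-1/3$ for the triangle and $\frac58(t-1)$ for the segments. These values stay at distance at least $1/8$ from $-1/2$ and $3/4$.

Write $\nu_Z=\e\chi_{Y_0}\nu_Z+\nu_Z'$, and let $\nu_Z''$ be the contraction of $\nu_Z'$ by the factor $\e$ about its barycenter. For a small $\e>0$ independent of $Z$, the measure $\nu_Z''$ is concentrated on $Z\cap Y_0$, and $\nu_Z''\le\e^{-2}\nu_Z$. Integrating $\e\chi_{Y_0}\nu_Z+\nu_Z''$ over the cells, we obtain a probability measure $\eta$ with
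\[
\e\chi_{Y_0}\nu\le\eta\le(\e+\e^{-2})\chi_{Y_0}\nu,\qquad\eta\preceq\nu,\qquad\int f\,d\eta=\int f\,d\nu .
\]
The measure $\mu:=\Psi_\#\eta$ is supported on $\overline\Omega$, and its density is bounded between positive constants in $\Omega$. Take any ball $B$ containing $Y$ and $\Omega$. By \eqref{prox}, $(T_f)_\#\mu=\eta$, so \eqref{KKT} holds. By \eqref{nubar}, $\Psi$ is the Brenier map from $\nu$ to $\bar\nu$.
\end{proof}

\end{document}
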